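\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{challenge}[theorem]{Challenge}
\newcounter{alg}
\newenvironment{alg}[1]{\refstepcounter{alg}\par\medskip\hrule\nobreak\smallskip
  \noindent\textbf{Algorithm \thealg. #1}\nobreak\smallskip\hrule\nobreak
  \begin{enumerate}\setlength{\itemsep}{1pt}}{\end{enumerate}\hrule\medskip}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{Connected Components and Spanning Forests\\ in Log-Diameter Time and Linear Work}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parallel connectivity algorithms can beat the classical $O(\log n)$ time bound
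on graphs of small diameter. On a CRCW PRAM, this speedup has so far required
either superlinear work (Liu, Tarjan and Zhong, SPAA 2020) or a large spectral
gap (Farhadi, Liu and Shi, SPAA 2024).

We show that neither is needed. Let $G$ have $n$ vertices and $m$ edges, and
let its components have diameter at most $d$. Our first result is an algorithm
that finds the components of $G$ in $O(\log d+\log\log n)$ time and
\emph{$O(m+n)$ work}, with high probability. Our second result is that a
\emph{spanning forest} can be found within the same bounds. The previous
diameter-dependent algorithm for spanning forests takes
$O(\log d\cdot\log\log n)$ time and superlinear work.

Both results use doubly exponential degree thresholds, like those with which Biswas,
Eden, Liu, Mitrovi\'c and Rubinfeld count triangles. We show that such a
process can be steered by small random samples of the edges. A single pass over
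all edges then yields a sparse subgraph that preserves distances up to a
polylogarithmic factor.
\end{abstract}

\section{Introduction}

Finding the connected components of a graph is one of the oldest problems in
parallel computing, and it is a subroutine of many other graph algorithms. A
parallel algorithm is usually judged by two quantities. Its \emph{time} is the
number of parallel steps. Its \emph{work} is the total number of operations,
which should match the $O(m+n)$ cost of a sequential search. Time $O(\log n)$
has been known since the early 1980s~\cite{SV82}, and Gazit~\cite{Gaz91}
achieved it with linear work.

More recently, attention has moved to graphs of small diameter $d$, which
include many of the large networks met in practice. Andoni et
al.~\cite{ASSWZ18} and Behnezhad et al.~\cite{BDELM19} showed that
$O(\log d+\log\log n)$ rounds suffice in the Massively Parallel Computation
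(MPC) model. Liu, Tarjan and Zhong~\cite{LTZ20} obtained the same time on a
PRAM. These algorithms process every edge in every round, so their work is
superlinear. Farhadi, Liu and Shi~\cite{FLS24} achieved linear work, but their
time depends on the spectral gap instead of the diameter, and it is
$\Theta(\log n)$ already on a complete binary tree. This leaves the following
question open.
\begin{center}
\emph{Can connectivity be solved in $O(\log d+\log\log n)$ time with linear work?}
\end{center}
We answer it affirmatively, for both components and spanning forests.

\subsection{The PRAM Model}

We use the randomized \textsc{Arbitrary} CRCW PRAM, as do~\cite{LTZ20,FLS24}.
Processors run synchronously and share a memory of $O(\log n)$-bit words. In
one step a processor can read, write, perform an arithmetic or bit operation,
or draw a random word. If several processors write to one cell, one of them
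succeeds. The winner may be chosen by an adversary who knows the entire past of
the execution.

In every step of our algorithms, the processors correspond to the cells of a
few arrays of known length. Each of them counts toward the work, even if its
cell is empty. An algorithm with time $T$ and work $W$ therefore runs in
$O(T+W/p)$ steps on $p$ processors.

The input is the edge list of a simple graph on $[n]=\{1,\dots,n\}$. The
parameter $d\ge2$ bounds the diameter of every component, and the algorithm is
not given $d$. \emph{With high probability} (w.h.p.) means with probability at
least $1-n^{-c}$, for any desired constant $c$.

\subsection{Our Contributions}

\begin{table}[htb]
\centering\small
\begin{tabular}{llll}
\toprule
Problem & Reference & Time & Work\\
\midrule
Components & \cite{Gaz91} & $O(\log n)$ & $O(m+n)$\\
 & \cite{LTZ20} & $O(\log d+\log\log n)$ & $O((m+n)(\log d+\log\log n))$\\
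 & \cite{FLS24} & $O(\log(1/\lambda)+\log\log n)$ & $O(m+n)$\\
 & \textbf{This paper} & \boldmath$O(\log d+\log\log n)$ & \boldmath$O(m+n)$\\
\midrule
Spanning forest & \cite{HZ01} & $O(\log n)$ & $O(m+n)$\\
 & \cite{LTZ20} & $O(\log d\cdot\log\log n)$ & $O((m+n)\log d\cdot\log\log n)$\\
 & \textbf{This paper} & \boldmath$O(\log d+\log\log n)$ & \boldmath$O(m+n)$\\
\bottomrule
\end{tabular}
\caption{Randomized PRAM algorithms. Here $\lambda$ is the smallest spectral
gap of a component. On dense graphs, the term $\log\log n$ improves to
$\log\log_{m/n}n$ in~\cite{LTZ20}; see Theorem~\ref{thm:cc} for our
corresponding bound.}
\label{tab:results}
\end{table}

\subsubsection{Connected Components}

Table~\ref{tab:results} compares our bounds with earlier ones. Our main theorem
is the following.

\begin{theorem}\label{thm:cc}
Let $G$ be a graph with $n$ vertices and $m$ edges whose components have
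diameter at most $d$. There is an \textsc{Arbitrary} CRCW PRAM algorithm that
w.h.p.\ labels the components of $G$ in $O(\log d+\log\log n)$ time and
$O(m+n)$ work. If $m\ge2n$, its time is also
$O(\log d+\log\log_{m/n}n+\log^*n)$.
\end{theorem}

A component with spectral gap $\lambda$ has diameter $O(\lambda^{-1}\log n)$.
Theorem~\ref{thm:cc} therefore implies the bound of~\cite{FLS24}. It also shows
that linear work and $o(\log n)$ time are possible whenever $d=n^{o(1)}$.

The work is optimal. For $d\ge\log^{1+\Omega(1)}n$, the time is optimal under
the 1-vs-2-cycles conjecture. Indeed, that conjecture implies an
$\Omega(\log d)$ lower bound in MPC~\cite{BDELM19}, and MPC simulates a PRAM
step in $O(1)$ rounds~\cite{GSZ11}. We do not determine whether the
$\log\log n$ term is necessary for smaller $d$.

\subsubsection{Spanning Forests}

Fast connectivity algorithms merge vertices along shortcuts that are not edges
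of $G$, so they do not directly produce a spanning forest. To our knowledge,
the best diameter-dependent bounds for that problem multiply $\log d$ by
$\log\log n$~\cite{ASSWZ18,LTZ20}. We replace the product by a sum.

\begin{theorem}\label{thm:sf}
Within the bounds of Theorem~\ref{thm:cc}, one can w.h.p.\ mark the edges of a
spanning forest of $G$. Each of its trees has diameter $(d\log n)^{O(1)}$.
\end{theorem}

The PRAM simulation of~\cite{GSZ11} gives the same improvement in MPC.

\begin{corollary}
For every constant $\delta>0$, a spanning forest can be computed w.h.p.\ in
$O(\log d+\log\log n)$ MPC rounds, with $O(n^\delta)$ space per machine and
$O(m+n)$ total space.
\end{corollary}

\subsection{Related Work}

Our degree thresholds resemble those in the exact triangle counting algorithm of Biswas, Eden,
Liu, Mitrovi\'c and Rubinfeld~\cite{BELMR20}. In iteration $j$ it lists the
wedges (paths of two edges) centered at vertices of degree at most $\gamma_j$,
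and then removes these vertices. The graph shrinks quickly enough to pay for
thresholds $\gamma_j$ that grow doubly exponentially, so there are only
$O(\log\log n)$ iterations. We use similar accounting twice: to select the edges
of a sparse subgraph, and to list wedges in that subgraph. In~\cite{BELMR20}
the shrinkage comes from bounded arboricity. Here it comes from merging
vertices of high degree into random leaders.

Doubly exponential growth through random leaders was brought to connectivity
by Andoni et al.~\cite{ASSWZ18}. Behnezhad et al.~\cite{BDELM19} gave each
vertex its own level, which led to the additive bound. The forward phase of our
algorithm in Section~\ref{sec:sparse} is a simplified version of their
algorithm and of its PRAM implementation in~\cite{LTZ20}. We present it in full
because the spanning forest construction depends on its internal structure.

Farhadi, Liu and Shi~\cite{FLS24}, following Gazit~\cite{Gaz91}, reduce the
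number of \emph{vertices} by a polylogarithmic factor in $O(\log\log n)$ time
and linear work. We need this step too, and Section~\ref{sec:general} gives a
short proof of it for completeness. They then reduce the number of
\emph{edges} by sampling, which preserves a large spectral gap but does not
preserve the diameter. Our main new step is an edge reduction that preserves
the diameter up to a polylogarithmic factor.

The subgraph that we compute is a spanner. Its clustering follows Baswana and
Sen~\cite{BS07}, accelerated by contraction as in Biswas, Dory, Ghaffari,
Mitrovi\'c and Nazari~\cite{BDGMN21}. These constructions scan the remaining
edges at every level. The spanner of Miller et al.~\cite{MPVX15} takes linear
work, but its time is at least proportional to its stretch. Using a sample to
discard most of the other edges goes back to Karger, Klein and
Tarjan~\cite{KKT95}.

\myparagraph{Other related work}
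Halperin and Zwick~\cite{HZ01} find spanning forests in $O(\log n)$ time and
linear work on an EREW PRAM. In MPC, Assadi, Sun and Weinstein~\cite{ASW19}
gave a bound in terms of the spectral gap, Coy and Czumaj~\cite{CC22}
derandomized the bound of~\cite{BDELM19}, and Balliu et al.~\cite{BLMOU23}
removed its $\log\log n$ term for forests.

\section{Preliminaries}\label{sec:prelim}

\myparagraph{Notation}
Logarithms are to base two. Let $N$ be the least power of two with $N\ge m+n$,
and let $\sigma$ be the least power of two with $\sigma\ge\log^2N$. Put
\[
 L=\lceil\log\log N\rceil,\qquad M=N/\sigma^{14}.
\]
We assume that $N$ exceeds a suitable constant. Since
$e^{-\Omega(\sigma)}=N^{-\omega(1)}$, we take union bounds over polynomially
many events of this probability without comment.

A graph is stored as an array of edges, which may contain empty cells and
parallel edges. Relabeled edges remember the input edge from which they came.
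Scratch arrays indexed by vertex names carry time stamps, so they are
initialized only once. Our hash functions are drawn independently from the
multiply-shift family~\cite{DHKP97}. If the range has size $s$, a power of two,
then two distinct keys collide with probability at most $2/s$.

\myparagraph{Degree thresholds}
Sections~\ref{sec:sparsify} and~\ref{sec:sparse} concern graphs on a vertex set
$[\nu]$ with $\nu\le N/\sigma^{20}$. Both use the following schedule.

\begin{definition}\label{def:schedule}
Let $\gamma_0$ be the largest power of two that is at most
$\min\{\sqrt{M/\nu},N^{2/5}\}$. Let $\gamma_{j+1}$ be the largest power of two
that is at most $\min\{\gamma_j^{5/4},N^{2/5}\}$. Let $J$ be the first index
with $\gamma_J>N^{2/5}/2$, and put $n_j=M/\gamma_j^2$ for $0\le j\le J$. A
\emph{level-$j$ coin} shows heads with probability $1/\gamma_j$ if $j<J$, and
never shows heads if $j=J$.
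\end{definition}

\begin{lemma}\label{lem:schedule}
The schedule has the following properties.
\begin{enumerate}
\item[(a)] $n_0\ge\nu$, $\gamma_0\ge\sigma^3$, $n_J\le\gamma_J$, and
$\gamma_{j+1}\ge2\gamma_j$ for $j<J$.
\item[(b)] $J=O(1+\log(\log N/\log\gamma_0))$. In particular, $J=O(L)$.
\item[(c)] W.h.p., for every $j<J$, at most $n_{j+1}$ of the first
$\sigma n_j$ level-$j$ coins show heads.
\end{enumerate}
\end{lemma}

\myparagraph{PRAM primitives}
Apart from the hash family and the Chernoff and McDiarmid inequalities, the
only result that we use as a black box is linear approximate compaction.

\begin{lemma}[\cite{Goo91,GMV91,MV91}]\label{lem:compact}
There is a constant $\kappa\ge1$ with the following property. Suppose that
$\sqrt N\le k\le s\le N$, and that at most $k$ cells of an array of length $s$
are occupied. W.h.p., their contents can be moved to an array of length
$\kappa k$ in $O(\log^*N)$ time and $O(s)$ work.
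\end{lemma}

The next two primitives take constant time at the price of a polylogarithmic
overhead in work. Appendix~\ref{app:prelim} proves them, together with
Lemma~\ref{lem:schedule}.

\begin{lemma}\label{lem:min}
Given an array of $s\le N$ pairs $(v,x)$ of $O(\log N)$-bit nonnegative
integers, we can w.h.p.\ find, for every $v$, a pair $(v,x)$ with minimum $x$.
This takes $O(1)$ time and $O(\sigma^2s)$ work.
\end{lemma}

\begin{lemma}\label{lem:wedges}
Suppose that every vertex has a level in $\{0,\dots,J\}$, and that at most
$n_j$ vertices have level $j$. Let $F$ be an edge array of length $s\le N$ in
which every edge joins two vertices of equal level. Suppose also that each
vertex of level $j$ has at most $\sigma\gamma_j$ distinct neighbors in $F$.
Then we can w.h.p.\ list exactly the pairs of vertices that have a common
neighbor in $F$, possibly with repetitions, in an array of length
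$O(\sigma^4M)$. This takes $O(1)$ time and $O(\sigma s+\sigma^4M)$ work.
\end{lemma}

\section{Overview of Our Techniques}

\subsection{Sparsifying the Edges}

Once the graph has only $N/\log^{C}N$ edges, for a large constant $C$, we can
afford to process all of them in every round. We may also increase the diameter
by a polylogarithmic factor, since that adds only $O(\log\log n)$ to the time.
Thus it suffices to find a sparse spanner with polylogarithmic stretch.

Such a spanner can be built in $O(\log\log n)$ levels. At each level, clusters
with many neighboring clusters merge, and the others retire. A retired cluster
keeps one edge to each of its neighbors. The difficulty is that scanning all
edges at every level costs $\Theta(m\log\log n)$ work.

We decide which clusters retire by looking only at a fresh $1/\sigma$ fraction
of the edges. The sample may miss most neighbors of a cluster. However, each
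neighbor is represented by at least one edge, so the degree is underestimated
by at most a polylogarithmic factor. The thresholds have room for this loss.
When all levels are finished, each edge finds in $O(1)$ operations the first
level at which one of its endpoints retired. One pass then keeps a
representative of every adjacent pair of clusters, including the pairs that no
sample saw.

\subsection{Components and Spanning Forests}

On the sparse graph we run a process in which every vertex has a level. In each
round, a vertex either moves to a higher level or lists the wedges around it at
its own level. Both events reduce a potential associated with each path.

An edge created in one round stands for a path of length at most four in the
previous round. Expanding a spanning tree along such paths can create cycles.
We therefore carry a \emph{height function} backward through the rounds
instead of a tree. Undoing a round takes four Bellman--Ford steps. At the end,
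every vertex other than a root chooses a lower neighbor.

\subsection{General Graphs}

Both parts assume that there are at most $N/\sigma^{20}$ vertices. Dense graphs
satisfy this from the start. For other graphs we first contract edges, again
choosing them from samples. This step reduces the number of vertices and does
not increase the diameter.

\section{Sparsifying the Edges in $O(m+n)$ Total Work}\label{sec:sparsify}

\begin{theorem}\label{thm:sparsify}
Let $G'$ be a graph on $[\nu]$, where $\nu\le N/\sigma^{20}$, stored in an
array of length $N$. W.h.p., \textsc{Sparsify}$(G')$ returns a subgraph $H$ in
an array of length at most $N/\sigma^3$, such that the endpoints of every edge
of $G'$ are within distance $2\cdot3^J$ in $H$. It takes $O(J+\log^*N)$ time
and $O(N)$ work.
\end{theorem}

There are two obstacles to the work bound.

\begin{challenge}\label{ch:scan}
There are $J+1$ levels, but an average edge may be inspected only a constant
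number of times.
\end{challenge}

\begin{challenge}\label{ch:dup}
A constant fraction of all edges may join the same pair of clusters. If we
remove duplicates with a single hash table, one collision may leave all of
these edges in the output.
\end{challenge}

Steps~\ref{st:levels} and~\ref{st:key} of the algorithm address
Challenge~\ref{ch:scan}. Step~\ref{st:hash} addresses Challenge~\ref{ch:dup} by
letting each edge choose its own table.

\begin{alg}{\textsc{Sparsify}$(G')$}\label{alg:sparsify}
\item Let $\mathcal C_0$ consist of the $\nu$ singleton clusters, and let
$H=\emptyset$.
\item\label{st:levels} For $j=0,\dots,J$:
 \begin{enumerate}
 \item Each cluster of $\mathcal C_j$ flips a level-$j$ coin. It is a
 \emph{leader} if the coin shows heads.
 \item Draw $N/\sigma$ cells of the edge array, independently and uniformly.
 \item Each non-leader that has a sampled edge to a leader picks one such edge,
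 adds it to $H$, and joins that leader.
 \item The other non-leaders \emph{retire}, and their vertices $v$ set
 $r(v)=j$. The enlarged leaders form $\mathcal C_{j+1}$.
 \end{enumerate}
\item\label{st:key} Give each edge $\{u,v\}$ the \emph{key}
$(j,\{c_j(u),c_j(v)\})$. Here $j=\min\{r(u),r(v)\}$, and $c_j(x)$ is the
cluster of $\mathcal C_j$ that contains $x$.
\item\label{st:hash} Create $\sigma^5$ hash tables with $2\sigma^5M$ cells
each. Every edge chooses a table uniformly at random and writes its index to
the cell of its key. It is added to $H$ unless the winner of that cell is a
different edge with the same key.
\item Compact $H$ and return it.
\end{alg}

\subsection{PRAM Implementation Details}

A cluster is named by one of its vertices, and an enlarged leader keeps its
name. Each vertex $v$ stores $r(v)$ and the table
$c_0(v),\dots,c_{r(v)}(v)$. Every vertex retires, since level $J$ has no
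leaders.

A sampled edge reads the clusters of its endpoints. If one is a leader and the
other is a non-leader, the edge writes itself to the cell of the non-leader.
Each vertex then updates its table. Hence a level takes $O(1)$ time and
$O(N/\sigma+\nu)$ work. As $J<\sigma$, all levels together take $O(N)$ work.
Steps~\ref{st:key} and~\ref{st:hash} take $O(1)$ operations per edge, and the
hash tables have $2\sigma^{10}M=2N/\sigma^4$ cells in total.

\subsection{Detailed Analysis}

Two clusters are \emph{adjacent} if some edge of $G'$, sampled or not, joins
them.

\begin{lemma}\label{lem:retire}
W.h.p., for every $j$ we have $|\mathcal C_j|\le n_j$, and every cluster that
retires at level $j$ is adjacent to at most $\sigma^2\gamma_j$ other clusters
of $\mathcal C_j$.
\end{lemma}

\begin{proof}
The first claim follows by induction from Lemma~\ref{lem:schedule}(a) and~(c).
It implies the second claim for $j=J$, because $n_J\le\gamma_J$.

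For $j<J$, condition on the execution before level $j$. Consider a cluster with
more than $\sigma^2\gamma_j$ adjacent clusters. By the Chernoff bound, at least
$\sigma^2/2$ of them are leaders w.h.p. Then at least $\sigma^2/2$ cells hold
an edge from this cluster to a leader. The sample misses all of these cells
with probability at most
\[
 \Bigl(1-\frac{\sigma^2}{2N}\Bigr)^{N/\sigma}\le e^{-\sigma/2}.
\]
If it hits one of them, the cluster does not retire.
\end{proof}

\begin{lemma}\label{lem:size}
W.h.p., there are at most $M$ distinct keys, and $H$ has at most $5N/\sigma^4$
edges.
\end{lemma}

\begin{proof}
A key of level $j$ consists of a cluster that retires at level $j$, and a
cluster of $\mathcal C_j$ that is equal or adjacent to it. By
Lemmas~\ref{lem:retire} and~\ref{lem:schedule}(a), the number of keys is at
most
\[
 \sum_{j=0}^J n_j(\sigma^2\gamma_j+1)
 \le\sum_{j=0}^J\frac{2\sigma^2M}{\gamma_j}
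 \le\frac{4\sigma^2M}{\gamma_0}\le M.
\]

Call a table \emph{bad} for a key if its hash function sends some other key to
the same cell. This has probability at most $2M/(2\sigma^5M)=\sigma^{-5}$,
independently for the $\sigma^5$ tables. So w.h.p.\ every key has at most
$\sigma$ bad tables. Fix hash functions with this property. Each edge chooses a
table that is bad for its key with probability at most $\sigma^{-4}$,
independently of the other edges. W.h.p., at most $2N/\sigma^4$ edges do so.

Any other edge added in Step~\ref{st:hash} is the winner of its cell, and there
are $2N/\sigma^4$ cells. Finally, Step~\ref{st:levels} adds fewer than $\nu$
edges, since each of them reduces the number of clusters.
\end{proof}

\begin{lemma}\label{lem:stretch}
The endpoints of every edge of $G'$ are within distance $2\cdot3^J$ in $H$.
\end{lemma}

\begin{proof}
Let $R_j$ be the largest distance in $H$ from a vertex of a cluster in
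$\mathcal C_j$ to the vertex that names this cluster. Then $R_0=0$. From a
joining cluster, we can cross that cluster, take the joining edge, and walk to
the name of the leader. Thus $R_{j+1}\le2R_j+1+R_j$, which gives
$2R_j\le3^j-1$.

For every edge $e$, Step~\ref{st:hash} adds an edge with the same key as $e$.
If this key has level $j$, the endpoints of $e$ are within distance
$2R_j+1+2R_j\le2\cdot3^J$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsify}]
By Lemmas~\ref{lem:size} and~\ref{lem:compact}, we can compact $H$ into
$5\kappa N/\sigma^4\le N/\sigma^3$ cells, in $O(\log^*N)$ time and $O(N)$ work.
The other steps take $O(J+1)$ time and $O(N)$ work. Lemma~\ref{lem:stretch}
gives the distance bound.
\end{proof}

\section{Components and Spanning Forests of the Sparse Graph}\label{sec:sparse}

\begin{theorem}\label{thm:sparse}
Let $H$ be a graph on $[\nu]$, where $\nu\le N/\sigma^{20}$, stored in an array
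of length at most $N/\sigma^3$. Suppose that its components have diameter at
most $D\ge2$. W.h.p., we can compute its components and a rooted spanning
forest of depth $2^{O(\log D+J)}$, in $O(\log D+J)$ time and $O(N)$ work.
\end{theorem}

The forward phase builds graphs $H=H_0,H_1,\dots,H_T$ on vertex sets
$V_0\supseteq V_1\supseteq\dots\supseteq V_T$, and stores all of them. The
closed neighborhood of a vertex consists of the vertex and its neighbors.

\begin{alg}{\textsc{Shortcut}$(H)$}\label{alg:shortcut}
\item[] Set $\lev(v)=0$ for all $v$. For $t=0,1,2,\dots$:
\item\label{st:stop} Let $f(v)$ be the smallest vertex in the closed
neighborhood of $v$ in $H_t$. If $f(u)=f(v)$ for every edge $\{u,v\}$, set
$T=t$ and stop.
\item Each $v\in V_t$ flips a level-$\lev(v)$ coin. Set $\lev'(v)=\lev(v)+1$ on
heads, and $\lev'(v)=\lev(v)$ otherwise.
\item If some $u$ in the closed neighborhood of $v$ has $\lev'(u)>\lev(v)$,
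then $v$ \emph{rises}, and it sets $p_t(v)$ to any such $u$. Otherwise $v$
\emph{rests}, and $p_t(v)=v$.
\item\label{st:wedge} Let $F$ consist of the edges whose endpoints both rest.
Add an edge between every two vertices that have a common neighbor in $F$.
\item Put $V_{t+1}=p_t(V_t)$. To form $H_{t+1}$, replace every old or added
edge $\{u,v\}$ by $\{p_t(u),p_t(v)\}$ and delete the loops. Set $\lev=\lev'$.
\end{alg}

The map $p_t$ is applied only once, so no pointer jumping is needed. The added
edges and the map $p_t$ stay within components of $H_t$, and the image of a
connected graph is connected. Hence $p_t$ induces a bijection between the
components of $H_t$ and those of $H_{t+1}$.

\subsection{PRAM Implementation Details}

\begin{lemma}\label{lem:round}
W.h.p., each of the first $\sigma$ rounds can be carried out in $O(1)$ time and
$O(N/\sigma)$ work. The edge arrays in these rounds have length
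$O(N/\sigma^3)$.
\end{lemma}

\begin{proof}
A vertex flips at most $\sigma$ coins in these rounds. By
Lemma~\ref{lem:schedule}(c) and induction on $j$, w.h.p.\ at most $n_j$
vertices ever have level $j$.

No neighbor of a resting vertex has a higher level. Thus the endpoints of an
edge of $F$ have equal levels. Suppose that a vertex of level $j<J$ has more
than $\sigma\gamma_j$ neighbors of level $j$. It rests only if all their coins
show tails, which has probability at most $e^{-\sigma}$. At level $J$ there are
at most $n_J\le\gamma_J$ vertices altogether. So w.h.p.\
Lemma~\ref{lem:wedges} applies to $F$ and implements Step~\ref{st:wedge}.

We append its output to the edge array without removing duplicates. After
$\sigma$ rounds the length is at most
$N/\sigma^3+O(\sigma^5M)=O(N/\sigma^3)$. Step~\ref{st:stop} uses
Lemma~\ref{lem:min} and takes $O(N/\sigma)$ work, which also bounds the work of
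Step~\ref{st:wedge}. The other steps take $O(1)$ operations per vertex and per
cell.
\end{proof}

\subsection{Bounding the Number of Rounds}

Give an edge $\{x,y\}$ the weight $2^{-\lev(x)-\lev(y)}$. The weight $\Psi(P)$
of a path $P$ is the sum of its edge weights.

\begin{lemma}\label{lem:potential}
Let $P$ be a path from $a$ to $b$ in $H_t$ with at least two edges. Then
$H_{t+1}$ has a path $P'$ from $p_t(a)$ to $p_t(b)$, possibly without edges,
such that $\Psi(P')\le\frac34\Psi(P)$. Here $P'$ is weighed with the new
levels.
\end{lemma}

\begin{proof}
Split the edges of $P$ that lie in $F$ into maximal runs of consecutive edges.
Let $A$ be the total weight of the runs with at least two edges, and $B$ that
of the runs with one edge. Let $C$ be the total weight of the edges outside
$F$.

The vertices of a run all have the same level, and they keep it. Using the
added edges, a run of $r\ge2$ edges can be replaced by
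$\lceil r/2\rceil\le2r/3$ edges of the same weight. An edge outside $F$ has a
rising endpoint, so its image has at most half its weight. After deleting loops
and cycles, we obtain a path $P'$ with
\[
 \Psi(P')\le\tfrac23A+B+\tfrac12C.
\]

We claim that $B\le C$. Let $\{x,y\}$ be a run with one edge. Since $P$ has at
least two edges, we may assume that it continues with an edge $\{y,z\}$, which
is not in $F$. As $y$ rests, $\lev(z)\le\lev(y)=\lev(x)$. So $\{y,z\}$ weighs
at least as much as $\{x,y\}$, and we charge the run to it. An edge outside $F$
has at most one resting endpoint, so it is charged at most once. This proves
the claim, and therefore $B+\frac12C\le\frac34(B+C)$.
\end{proof}

\begin{lemma}\label{lem:rounds}
W.h.p., \textsc{Shortcut} stops with $T=O(\log D+J)$, and $T<\sigma$. At that
point $f$ is constant on each component of $H_T$. Its value is a vertex
adjacent to all other vertices of the component.
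\end{lemma}

\begin{proof}
We may assume that $D\le N$. Two vertices in one component of $H$ are joined by
a path of weight at most $D$. If their images ever become equal or adjacent,
they remain so. Until then, Lemma~\ref{lem:potential} shows that after $t$
rounds they are joined by a path of weight at most $(3/4)^tD$.

Every edge has weight at least $4^{-J}$. So the images are equal or adjacent as
soon as $(3/4)^tD<4^{-J}$. This happens for some
$t=O(\log D+J)=O(\log N)$, which is less than $\sigma$. Every vertex of $V_t$
is the image of a vertex of $V_0$. Hence all components of $H_t$ are then
cliques, and the test in Step~\ref{st:stop} succeeds. The final statements
follow from this test and the definition of $f$.
\end{proof}

\subsection{Recovering a Spanning Forest}

\begin{definition}
A \emph{height function} of a graph assigns nonnegative integers to its
vertices so that each component has exactly one vertex of height zero, and
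every other vertex has a neighbor of smaller height.
\end{definition}

\begin{lemma}\label{lem:height}
Let $h$ be a height function of $H_{t+1}$. Initialize $g(v)=5h(v)$ for
$v\in V_{t+1}$, and $g(v)=\infty$ for $v\in V_t\setminus V_{t+1}$. Apply the
following update four times, each time simultaneously at all $v\in V_t$:
\[
 g(v)\leftarrow\min\bigl(\{g(v)\}\cup
 \{g(w)+1: w\text{ is a neighbor of }v\text{ in }H_t\}\bigr).
\]
Then $g$ is a height function of $H_t$, and $\max g\le5\max h+1$.
\end{lemma}

\begin{proof}
Every $v\in V_t$ is equal or adjacent to $p_t(v)\in V_{t+1}$, so
$g(v)\le5\max h+1$. The zeros of $g$ are exactly the zeros of $h$, and each
component of $H_t$ contains one of them.

Let $g(v)>0$. We first show that $g(v)$ was lowered by some update. This is
clear if $v\notin V_{t+1}$. Otherwise $v$ has a neighbor $u$ in $H_{t+1}$ with
$h(u)<h(v)$. Their edge is the image under $p_t$ of an edge or a wedge of
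$H_t$, so $u$ and $v$ are within distance four in $H_t$. It follows that
$g(v)\le5h(u)+4<5h(v)$.

The last update that lowered $g(v)$ set it to $g(w)+1$ for some neighbor $w$.
Values never increase, so $g(w)<g(v)$ at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Run \textsc{Shortcut}$(H)$ and label each $v\in V_T$ by $f(v)$. Give $v$ height
zero if $v=f(v)$, and height one otherwise. By Lemma~\ref{lem:rounds}, this is
a height function of $H_T$.

For $t=T-1,\dots,0$, give each $v\in V_t$ the label of $p_t(v)$, and apply
Lemma~\ref{lem:height}. All heights are less than $5^{T+1}=N^{O(1)}$. So
Lemma~\ref{lem:min} performs each update in $O(1)$ time and $O(N/\sigma)$ work.

At the end the labels identify the components of $H$. Each vertex of positive
height picks an edge to a lower neighbor. These edges form a rooted spanning
forest of depth less than $5^{T+1}$. By Lemmas~\ref{lem:round}
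and~\ref{lem:rounds}, the two phases take $O(T+1)$ time and
$O((T+1)N/\sigma)=O(N)$ work.
\end{proof}

\section{Extension to General Graphs}\label{sec:general}

It remains to remove the assumption on the number of vertices. In this section
we maintain a partition of $V(G)$ into clusters, initially singletons, together
with a marked spanning tree of each cluster. A \emph{loop} is an edge inside a
cluster. As noted in the introduction, a reduction of this kind is due
to~\cite{FLS24}.

\begin{theorem}\label{thm:reduce}
In $O(L)$ time and $O(N)$ work, we can w.h.p.\ compute such a partition in
which at most $N/\sigma^{21}$ clusters are incident to non-loop edges. Each
marked tree has diameter $\log^{O(1)}N$.
\end{theorem}

\subsection{Merging Clusters}

We use a variant of random mating whose progress is concentrated even when many
clusters choose the same neighbor.

\begin{lemma}\label{lem:hook}
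Let $F$ be an array of $s$ cells holding non-loop edges, labeled by their
current clusters. Let $A$ be the set of clusters that these edges touch. There
is a procedure \textsc{Hook}$(F)$, taking $O(1)$ time and $O(s)$ work, that
w.h.p.\ merges the clusters of $A$ into at most $\frac45|A|+N^{2/3}$ clusters.
The edges that it marks form a forest of depth at most two on $A$.
\end{lemma}

\begin{proof}
By a concurrent write, every $v\in A$ picks an incident edge of $F$. Let
$\phi(v)$ be the other endpoint of this edge, and let $Z=\phi(A)$. Every
$z\in Z$ picks some $\psi(z)$ with $\phi(\psi(z))=z$. Then every cluster of $A$
flips a fair coin. A cluster $v$ hooks to $\phi(v)$, and marks its chosen edge,
in either of two cases:
\begin{enumerate}
\item[(i)] $v\notin Z$;
\item[(ii)] $v=\psi(\phi(v))$, the coin of $v$ shows tails, and the coin of
$\phi(v)$ shows heads.
\end{enumerate}
The target of a hook lies in $Z$, so it cannot itself hook by (i). In case (ii)
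the target cannot hook at all. The hooks therefore form a forest of depth at
most two, and each hooked cluster finds its root in $O(1)$ time.

Case (i) gives $|A|-|Z|$ hooks. Case (ii) gives $|Z|/4$ hooks in expectation,
and each coin affects at most two of them. By McDiarmid's inequality, it gives
at least $|Z|/4-N^{2/3}$ hooks w.h.p. Finally,
$\max\{|A|-|Z|,|Z|/4\}\ge|A|/5$.
\end{proof}

A merged cluster keeps the name of its root. Each hooked name stores a pointer
to that root, and current names point to themselves. After a sequence of calls
to \textsc{Hook}, we can \emph{flatten} these pointers. Go through the calls in
reverse order, and let each name hooked in a call replace its parent by its
grandparent. Afterwards all these names point to their current clusters.
Flattening costs no more time or work than the calls did, up to a constant
factor.

\subsection{Merging Along Sampled Edges}

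\begin{alg}{\textsc{Filter}$(E,k)$, for an array $E$ of length $\mu$}\label{alg:filter}
\item Let $U_0$ be the set of clusters touched by the non-loop edges of $E$.
\item For $j=1,\dots,k$:
 \begin{enumerate}
 \item Call an edge \emph{live} if it joins two different clusters of
 $U_{j-1}$. Draw $q_j=\lceil80\kappa\mu(9/10)^j\rceil$ cells of $E$,
 independently and uniformly. Let $F_j$ hold the live edges drawn.
 \item The clusters of $U_{j-1}$ that $F_j$ does not touch \emph{retire}. Run
 \textsc{Hook}$(F_j)$, and let $U_j$ be the set of clusters that it forms from
 those touched by $F_j$.
 \end{enumerate}
\item Flatten, relabel $E$, and delete the loops. The edges with both endpoints
in $U_k$ form the \emph{core}. The other edges form the \emph{residue}.
\end{alg}

\begin{lemma}\label{lem:filter}
Let $\mu$ be a power of two with $N/(2L)\le\mu\le N$. Suppose that $k=O(L)$ and
$|U_0|\le a$. Then w.h.p.\ the core touches at most $(4/5)^ka+5N^{2/3}$
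clusters, and the residue has at most $a/(8\kappa)+N^{3/4}$ edges.

The procedure takes $O(k^2)$ time and $O(\mu)$ work. Given an array of length
$O(a)$ that lists $U_0$, it can instead be run in $O(k)$ time and $O(\mu+ka)$
work.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hook} and induction, $|U_j|\le(4/5)^ja+5N^{2/3}$. This gives
the bound on the core.

Take an edge of the residue, and let $j$ be the first step at which one of its
clusters retires. The edge is live at that step. So the residue has at most
$\sum_jY_j$ edges, where $Y_j$ is the sum of the live degrees of the clusters
that retire at step $j$.

Condition on the execution before step $j$. A cluster with $x$ live edges
retires with probability at most $e^{-xq_j/\mu}$. Since
$xe^{-xq_j/\mu}\le\mu/q_j$, we have $\mathbb E[Y_j]\le|U_{j-1}|\mu/q_j$.
W.h.p., no cluster with $x>\sigma\mu/q_j$ retires. Changing one draw changes
the total contribution of the remaining clusters by at most
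$4\sigma\mu/q_j=\log^{O(1)}N$. There are $O(N)$ draws, so McDiarmid's
inequality gives $Y_j\le|U_{j-1}|\mu/q_j+N^{2/3}$ w.h.p. Summing over $j$,
\[
 \sum_{j=1}^kY_j
 \le\frac{a}{80\kappa}\sum_{j\ge1}\Bigl(\frac45\Bigr)^{j-1}
   \Bigl(\frac{10}9\Bigr)^j+N^{2/3}\log^{O(1)}N
 \le\frac a{8\kappa}+N^{3/4}.
\]

For the implementation, we record membership in $U_j$ by a time stamp. An edge
drawn at step $j$ finds its current clusters by following fewer than $j$
pointers from each endpoint. This takes $O(k^2)$ time and
$O(\mu+\sum_jjq_j)=O(\mu)$ work in total. If we have a list of $U_0$, we
instead update the current cluster of every listed name after each step. That
takes $O(1)$ time and $O(a)$ work per step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
The algorithm has two stages.

\myparagraph{Reducing to $O(N/L)$ clusters}
Start with the input edges in an array of length $N$, and repeat the following
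$\lceil\log L\rceil$ times. Run \textsc{Filter} with
$k=\lceil\log_{5/4}L\rceil$, set the core aside, and continue with the residue.
If the array has length $\mu$, we can take $a=2\mu$. The residue then has at
most $\mu/(4\kappa)+N^{3/4}\le\mu/(2\kappa)$ edges, and we compact it into
$\mu/2$ cells.

The lengths decrease geometrically, so the work is $O(N)$. The time is
$O(\log L\cdot(\log^2L+\log^*N))=O(L)$. Every edge that is not yet a loop lies
in one of the cores or in the last residue. The core taken from an array of
length $\mu$ touches at most $2\mu/L+5N^{2/3}$ clusters, and later merges cannot
increase this number. The last residue has at most $N/L$ edges. So the non-loop
edges touch $O(N/L)$ clusters in total.

\myparagraph{Reducing to $N/\sigma^{21}$ clusters}
Flatten, relabel all input edges, and list the clusters touched by non-loop
edges using Lemma~\ref{lem:compact}. Run the second implementation of
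\textsc{Filter} on all these edges, with $a=O(N/L)$ and
$k=\lceil\log_{5/4}\sigma^{22}\rceil=O(L)$. Its residue has $O(N/L)$ edges.
Compact the residue and apply \textsc{Hook} to all of it $k$ times, relabeling
it and deleting its loops after each call. This stage takes $O(L)$ time and
$O(N+kN/L)=O(N)$ work.

By Lemmas~\ref{lem:filter} and~\ref{lem:hook}, the core and the remaining
residue each touch at most $N/\sigma^{22}+5N^{2/3}$ clusters. Together they
touch at most $N/\sigma^{21}$. A final flattening gives every vertex the name
of its cluster.

There were $O(\log^2L+L)=O(L)$ calls to \textsc{Hook}. Each multiplies the
largest number of vertices on a marked path by at most five. So the marked
trees have diameter $5^{O(L)}=\log^{O(1)}N$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:cc} and~\ref{thm:sf}}

If $n\le N/\sigma^{20}$, let $G'=G$ and $\nu=n$. Otherwise, apply
Theorem~\ref{thm:reduce}. A cluster without a non-loop edge is an entire
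component of $G$, and we are done with it. Compact the list of the other
clusters and rename each by its position. Contracting them gives a graph $G'$
on $[\nu]$, where $\nu=N/\sigma^{20}$ and unused names are isolated vertices.
Contraction does not increase distances, so the components of $G'$ have
diameter at most $d$.

By Theorem~\ref{thm:sparsify}, we obtain a subgraph $H$ with the same
components as $G'$. Their diameter in $H$ is at most $D=2\cdot3^Jd$. Apply
Theorem~\ref{thm:sparse} to $H$, and let each vertex of $G$ read the label of
its cluster. Every edge of the resulting forest is an input edge between two
clusters. Together with the marked trees inside the clusters, these edges form
a spanning forest of $G$. Its trees have diameter
$2^{O(\log D+J)}\log^{O(1)}N=(d\log n)^{O(1)}$.

Each of the three parts takes $O(N)=O(m+n)$ work. The total time is
$O(L+\log D+J+\log^*N)=O(\log d+\log\log n)$.

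Finally, suppose that $m\ge2n$. If $n>N/\sigma^{20}$, then
$m/n=\log^{O(1)}n$. In this case $\log\log_{m/n}n=\Theta(\log\log n)$, and
there is nothing more to prove. If $n\le N/\sigma^{20}$, we skip
Theorem~\ref{thm:reduce}, and the time is $O(\log d+J+\log^*n)$. Moreover,
$M/\nu=N/(n\sigma^{14})\ge(N/n)^{3/10}$, so
$\gamma_0\ge\frac12(N/n)^{3/20}$. Lemma~\ref{lem:schedule}(b) then gives
$J=O(1+\log\log_{m/n}n)$. \qed

\section{Open Questions}

\paragraph{Removing the additive term.}
Our time is $O(\log d)$ when $d=\log^{\Omega(1)}n$. For smaller diameters, we
do not know whether $O(\log d)$ time is possible with linear total space, even
in MPC. In that model the answer is positive for forests~\cite{BLMOU23}.

\paragraph{Deterministic algorithms.}
Lemmas~\ref{lem:retire} and~\ref{lem:filter} use fresh samples to ensure that a
retiring cluster has small degree. It would be interesting to obtain this
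guarantee deterministically without inspecting every edge at every level.

\paragraph{Weighted graphs.}
Our sparsifier keeps an arbitrary edge between two clusters, so it need not
contain a minimum spanning forest. Can that forest be found with linear work in
time $O(\log d^*+\log\log n)$, where $d^*$ is its own diameter?

\appendix
\section{Preliminaries}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:schedule}}

We have $\sqrt{M/\nu}\ge\sigma^3$, and $\sigma^3$ is a power of two that is at
most $N^{2/5}$. So $\gamma_0\ge\sigma^3$. Also $\gamma_0^2\le M/\nu$, which
means that $n_0\ge\nu$. Next, $n_J\le4N^{1/5}\le\gamma_J$. For $j<J$, the power
of two $2\gamma_j$ is at most both $\gamma_j^{5/4}$ and $N^{2/5}$. This proves
(a).

If $\gamma_j^{5/4}\ge N^{2/5}$, then $J\le j+1$. Otherwise,
$\log\gamma_{j+1}\ge\frac54\log\gamma_j-1\ge\frac65\log\gamma_j$. This proves
(b).

For (c), note that $\gamma_{j+1}^2\le\gamma_j^{5/2}$, and hence
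\[
 n_{j+1}\ge\frac{n_j}{\gamma_j}\,\gamma_j^{1/2}\ge\frac{2\sigma n_j}{\gamma_j}.
\]
The expected number of heads among $\sigma n_j$ level-$j$ coins is thus at most
$n_{j+1}/2$. By the Chernoff bound, the number exceeds $n_{j+1}$ with
probability at most $e^{-n_{j+1}/6}$. Finally,
$n_{j+1}\ge M/N^{4/5}\ge\sigma$. \qed

\subsection{Proof of Lemma~\ref{lem:min}}

Write all values $x$ with the same number of bits, which is at most $\sigma$.
Let $X$ contain $(v,i,\text{the first $i$ bits of }x)$ for every input pair
$(v,x)$ and every bit position $i$. Then $|X|\le\sigma s$. A pair $(v,x)$ is
not minimal exactly when, for some position $i$ at which $x$ has a one,
\[
 (v,\,i,\,\text{the first $i-1$ bits of $x$ followed by }0)\in X.
\]

We answer these membership queries with a Bloom filter~\cite{Blo70}. Take
$\sigma$ bit arrays, whose length is a power of two between $4\sigma s$ and
$8\sigma s$, each with its own hash function. Every element of $X$ sets its bit
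in every array. A query is accepted if all $\sigma$ of its bits are set.
Members are always accepted, and a non-member is accepted with probability at
most $2^{-\sigma}$.

The required ANDs and ORs take $O(1)$ time with concurrent writes, and the
total work is $O(\sigma^2s)$. One more concurrent write selects a minimal pair
for each $v$. \qed

\subsection{Proof of Lemma~\ref{lem:wedges}}

Perform the following $\sigma$ times in parallel. For each level $j$, create a
table with $8n_j$ rows and $8\sigma\gamma_j$ columns. Draw a hash function $g$
for its rows and a hash function $h$ for its columns. For every edge of $F$ at
level $j$ and each of its two orientations $(v,u)$, write $(v,u)$ to the cell
$(g(v),h(u))$. Then assign one processor to every pair of cells in a common
row. If these cells hold $(v,u)$ and $(v,w)$ with $u\ne w$, the processor
outputs $\{u,w\}$.

Every output pair has a common neighbor in $F$. Conversely, let $u$ and $w$ be
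distinct neighbors of a vertex $v$ of level $j$. In one repetition, $v$ shares
its row with another vertex of level $j$ with probability at most $1/4$. Each
of $u$ and $w$ shares its column with another neighbor of $v$ with probability
at most $1/4$. If none of these three events occurs, then $\{u,w\}$ is output.
So all repetitions miss this pair with probability at most $(3/4)^\sigma$.

Each table has at most $8n_j(8\sigma\gamma_j)^2=512\sigma^2M$ pairs of cells in
a common row, and there are $\sigma(J+1)\le\sigma^2$ tables. The writes take
$O(\sigma s)$ work. This gives the stated bounds. \qed

\end{document}
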